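# Optimal Berry–Esseen bounds for invariant distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the law of a random object is invariant under a group, expectations can be estimated by averaging over a set $A$ of transformations. Austern and Orbanz proved that such averages are asymptotically normal under a mixing condition. Their Wasserstein bound has the classical order $|A|^{-1/2}$ only for finite-range dependence. We obtain this order from a summability condition on the mixing coefficient and a moment of order $p>3$, on unimodular amenable groups. Our main result gives the same order in the Kolmogorov distance, under polynomial mixing, for regular sets in groups of polynomial growth. This removes the logarithmic and polynomial losses from the known bounds for mixing random fields and absolutely regular sequences. A counterexample shows that neither invariance nor the geometric condition can be dropped. The proof combines Stein's method with a bound on how many translates of $A$ can have nearly the same sum.

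## 1. Introduction

The mean of a stationary time series and the window average of a homogeneous random field have a common form. Each averages one function over a set of transformations that preserve the underlying law. Austern and Orbanz [1] proved a central limit theorem for such averages on amenable groups, with an error bound in the Wasserstein distance $d_W$. We ask when the error is as small as for independent observations. We do so both for $d_W$ and for the Kolmogorov distance
$$d_K(W,Z)=\sup_x|P(W\le x)-P(Z\le x)|,$$
which controls the coverage of confidence intervals. Throughout, $Z$ is standard normal.

### 1.1. Overview

For this informal account, let the group $\mathbb G$ be countable. Suppose $\phi X$ has the law of $X$ for all $\phi\in\mathbb G$, and let $f$ be a real function. The estimator $|A|^{-1}\sum_{\phi\in A}f(\phi X)$ has error $S_A/|A|$, where
$$S_A=\sum_{\phi\in A}Y_\phi,\qquad Y_\phi=f(\phi X)-\mathbb Ef(X).$$
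Write $\sigma_A^2$ for the variance of $S_A$.

*Example.* If $X$ is a stationary field on $\mathbb Z^D$, $f$ reads off its value at the origin, and $A$ is a cube, the estimator is the sample mean over the cube.

**Sketch of main results.** We use the mixing coefficient $\alpha$ of [1]. For ergodic $X$ with $4+2\varepsilon$ moments, Theorem 6 of [1] gives, up to constants and a boundary term,
$$d_W(S_A/\sigma_A,Z)\ \lesssim\ \tau(b)+\frac{|B_b|}{\sqrt{|A|}},\qquad \tau(b)=\sum_{\phi\notin B_b}\alpha(|\phi|)^{\varepsilon/(2+\varepsilon)}. \tag{1}$$
Here $B_b$ is a ball of radius $b$. Unless $\alpha$ eventually vanishes, $b$ must diverge, and the bound is of larger order than $|A|^{-1/2}$.

Theorem 1 removes this loss. Theorem 2, the main result, shows
$$d_K(S_A/\sigma_A,Z)=O(|A|^{-1/2})$$
under polynomial mixing, if the group has polynomial growth and $A$ is regular. Independent random signs show that this order is best possible.

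**The role of invariance.** Stein's method reduces the Kolmogorov bound to terms
$$\mathbb E\sum_{v\in A}\zeta_v\,\mathbb I\{S_A\in I\},$$
where $\zeta_v\ge0$ is small in mean and $I$ is a unit interval. Mixing does not prevent $\zeta_v$ from being large exactly on the rare event $\{S_A\in I\}$. Invariance rewrites the term as
$$\mathbb E\big[\zeta_e\cdot\#\{v\in A:S_{Av^{-1}}\in I\}\big].$$
Theorem 3 shows that this count is $O(\sqrt{|A|})$ in $L_q$ for some $q>1$. Hölder's inequality then separates the two factors without losing any power of $|A|$. Theorem 4 shows that the optimal rate fails if there are too few distinct translates.

### 1.2. Applications

Section 4 gives the optimal Kolmogorov rate for mixing random fields on convex subsets of $\mathbb Z^D$ and $\mathbb R^D$, for boxes in nilpotent groups, and for absolutely regular sequences. To our knowledge, it is new in each case, even for bounded variables and exponential mixing.

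## 2. Background and definitions

### 2.1. Conditions on the group

Let $\mathbb G$ be a non-compact, locally compact, second-countable, unimodular group, with identity $e$ and Haar measure $|\cdot|$. Let $d$ be a compatible right-invariant metric with compact balls. Write
$$|\phi|=d(e,\phi),\qquad B_t=\{\phi:|\phi|\le t\},\qquad B_t(\phi)=B_t\phi .$$
The metric in [1] is left-invariant. We use the right, since invariance moves the index of $f(\phi X)$ on that side. On abelian groups there is no difference.

We assume $|B_{n+1}|\le C_0|B_n|$ for integers $n\ge1$, which follows from the growth condition in [1]. A **Følner sequence** consists of compact sets $A_n$ with $|\phi A_n\setminus A_n|/|A_n|\to0$ for every $\phi$. This forces $|A_n|\to\infty$.

The group has **growth degree** $D>0$ if $|B_t|\asymp t^D$ for $t\ge1$. Comparing volumes around a maximal separated set then gives two facts, for $t\ge1$ and $s\ge2$:

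- Any subset of a ball of radius $t$ is covered by at most $C(1+t/s)^D$ balls of radius $s$ centred in that subset.
- A ball of radius $t$ contains at least $C^{-1}(t/s)^D$ points at mutual distances greater than $s$.

### 2.2. Estimation and mixing

Let $\mathbb G$ act measurably on a standard Borel space, and let $X$ be an invariant random element. Define $Y_\phi$ as above, and let $M=\|Y_e\|_p<\infty$ for some $p>2$. For bounded Borel $A$, set
$$S_A=\int_AY_\phi\,d\phi,\qquad \sigma_A^2=\mathbb ES_A^2,\qquad \operatorname{cov}(\phi)=\mathbb E[Y_eY_\phi],\qquad \eta^2=\int_{\mathbb G}\operatorname{cov}(\phi)\,d\phi .$$
Replacing $X$ by $zX$ turns $Y_\phi$ into $Y_{\phi z}$ and $S_A$ into $S_{Az}$. Right translation of all indices therefore preserves laws.

If $\operatorname{cov}$ is integrable, then
$$\Big|\frac{\sigma_A^2}{|A|}-\eta^2\Big|\ \le\ \partial(A):=\int_{\mathbb G}|\operatorname{cov}(\phi)|\,\frac{|\phi A\setminus A|}{|A|}\,d\phi , \tag{2}$$
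and $\partial(A_n)\to0$ along Følner sequences.

Let $\mathcal O(U)$ be the completed $\sigma$-algebra generated by the variables *outside* $U$, that is, by $Y_\phi$ for $\phi\notin U$. The **mixing coefficient** is
$$\alpha(t)=\sup|P(E\cap F)-P(E)P(F)| .$$
The supremum runs over $\phi_1,\phi_2\in\mathbb G$, $E\in\sigma(Y_{\phi_1},Y_{\phi_2})$ and $F\in\mathcal O(B_t(\phi_1)\cup B_t(\phi_2))$.

*Remark.* For ergodic $X$, this is the conditional coefficient of [1], up to the side of the metric. For non-ergodic $X$, our results apply to each ergodic component that satisfies the hypotheses. We do not treat the weaker condition of [1] that averages over components inside the supremum.

### 2.3. Regular sets

Let $r\ge1$ and $0<c\le1/2$. A Borel set $A$ is **$(r,c)$-regular** if:

- **(R1)** $B_{cr}\subset A\subset B_r$.
- **(R2)** Whenever $1/c\le|z|\le cr$, the set $A$ contains a ball of radius $c|z|$ that is disjoint from $Au$ for all $u\in B_{c|z|}(z)$.

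Informally, moving $A$ by a given distance uncovers a ball of comparable radius. Proposition 5 gives examples.

## 3. Limit theorems

### 3.1. The Wasserstein distance

**Theorem 1.** *Let $p>2$ and $\delta=\min\{1,p-2\}$. For every bounded Borel set $A$ with $\sigma_A>0$,*
$$d_W\Big(\frac{S_A}{\sigma_A},Z\Big)\le C\,\frac{M^2|A|}{\sigma_A^2}\Bigg[\Big(\frac M{\sigma_A}\Big)^{\delta}+\int_{\mathbb G}\min\Big\{\alpha(|\phi|)^{1-\frac2p},\ \Big(\frac{M|B_{|\phi|}|}{\sigma_A}\Big)^{\delta}\alpha(|\phi|)^{1-\frac{2+\delta}p}\Big\}d\phi\Bigg],$$
*where $C$ depends only on $C_0$ and $|B_1|$. In particular, suppose*
$$p>3,\qquad \int_{\mathbb G}|B_{|\phi|}|\,\alpha(|\phi|)^{1-3/p}\,d\phi<\infty,\qquad \eta>0 .$$
*Then the distance is $O(|A_n|^{-1/2})$ along every Følner sequence.*

If only $\int\alpha(|\phi|)^{1-2/p}d\phi<\infty$ and $\eta>0$, the bound tends to zero by dominated convergence. This is the central limit theorem of [1] under its integrability hypothesis, and it does not require a tempered sequence.

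For $p=4+2\varepsilon$, both exponents of $\alpha$ are at least $\varepsilon/(2+\varepsilon)$. Splitting the integral at $|\phi|=b$ then gives (1), for every $b\ge1$.

### 3.2. The Kolmogorov distance

**Theorem 2.** *Let $\mathbb G$ have growth degree $D$. Suppose $p>3$, $\eta>0$, and*
$$\alpha(t)\le Kt^{-\gamma D}\quad\text{for }t\ge1,\qquad\text{where }\gamma=\frac{24p}{p-3}. \tag{3}$$
*Then every $(r,c)$-regular set $A$ with $\sigma_A>0$ satisfies*
$$d_K\Big(\frac{S_A}{\sigma_A},Z\Big)\le C\,\frac{\sqrt{|A|}}{\sigma_A^2}.$$
*The constant depends only on $(\mathbb G,d)$, $c$, $p$, $K$, an upper bound on $M$, and a lower bound on $\eta$. In particular, the distance is $O(|A_n|^{-1/2})$ along every Følner sequence of $(r_n,c)$-regular sets.*

No smoothness or non-lattice condition is imposed on $Y_e$. We have not optimized the number 24. By (2), normalizing by $\eta\sqrt{|A_n|}$ instead of $\sigma_{A_n}$ adds $O(\partial(A_n))$ in either theorem.

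The key step is a bound on the occupation measure of the translated sums.

**Theorem 3.** *Under the hypotheses of Theorem 2, set*
$$\Lambda(I)=|\{v\in A:S_{Av^{-1}}\in I\}|,\qquad q=\gamma/20>1 .$$
*Then $\|\Lambda(I)\|_q\le C\sqrt{|A|}$ for every interval $I$ of length one.*

### 3.3. Necessity of invariance and geometry

Let $\mathbb G_2=\{0,1,2,\ldots\}$ with bitwise addition modulo 2, denoted $\oplus$, and let $d(\phi,\psi)=\phi\oplus\psi$. Then $B_t=\{0,\ldots,\lfloor t\rfloor\}$, so $\mathbb G_2$ has growth degree 1, like $\mathbb Z$. For $n=2^j$, the ball $\{0,\ldots,n-1\}$ is a subgroup. It satisfies (R1), but violates (R2) for large $n$.

**Theorem 4.** *For all $p>3$ and $\gamma>0$ there are $K,\varepsilon>0$ with the following property. For every large $n=2^j$, some invariant field on $\mathbb G_2$ satisfies $M\le K$, $\eta^2\ge1/2$ and $\alpha(t)\le Kt^{-\gamma}$ for $t\ge1$, while*
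$$d_K(S_A/\sigma_A,Z)\ge n^{-1/2+\varepsilon}\qquad\text{for }A=\{0,\ldots,n-1\}.$$
*The same holds for a non-stationary sequence on $\mathbb Z$, with $\sigma_A^2/n$ in place of $\eta^2$.*

Thus no polynomial mixing rate yields the bound of Theorem 2 without (R2), or without invariance. For large $\gamma$, Theorem 1 still gives these fields the optimal Wasserstein rate.

### 3.4. Relationship to existing results

The central limit theorem on $\mathbb Z^D$ is due to Bolthausen [2]. Optimal Wasserstein rates for mixing fields on $\mathbb Z^D$ are known from Sunklodas [13] and Liu and Austern [11]. Theorem 1 extends that rate to other groups.

In the Kolmogorov distance, Tikhomirov [15] obtained $n^{-1/2}\log^2n$ for exponentially strongly mixing sequences, and a polynomial loss under polynomial mixing. The bounds for mixing fields [8, 14] have losses of the same kind. So does a recent bound for non-stationary $\varphi$-mixing sequences [16].

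The order $n^{-1/2}$ is known under additional structure:

- bounded $\varphi$-mixing sequences [12];
- Harris recurrent Markov chains [3];
- local dependence [6];
- functions of independent innovations, for which Jirak [9] has recently found sharp conditions.

Theorem 2 assumes none of these.

Lahiri and Sun [10] record the rate $n^{-1/2}$ for strongly mixing sequences as unsolved. We settle that question for the coefficient of [1] and for absolute regularity. Rosenblatt's past–future coefficient does not control $\alpha$, and we do not settle it for that coefficient.

## 4. Applications

### 4.1. Random fields

Let $N$ be a simply connected nilpotent Lie group. Use exponential coordinates $x_i$ adapted to the lower central series, with weights $w_i$, and put $\|x\|=\max_i|x_i|^{1/w_i}$. Give $N$ a right-invariant Riemannian metric, and give a lattice in $N$ a word metric. In both cases, Guivarc'h's theorem (see [4]) states that $1+|x|\asymp1+\|x\|$ and that the growth degree is $\sum_iw_i$.

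**Proposition 5.** *For large $R$, the following sets are $(r,c)$-regular, with $r\asymp R$ and $c$ independent of $R$. They form Følner sequences as $R\to\infty$.*

*(i) $\Omega\cap\mathbb G$, where $\mathbb G$ is $\mathbb R^D$ or $\mathbb Z^D$ with the Euclidean metric, and $\Omega\subset\mathbb R^D$ is compact, convex, and lies between the centred balls of radii $c_0R$ and $R$. Here $c_0>0$ is fixed.*

*(ii) $\{x\in\mathbb G:\|x\|\le R\}$, where $\mathbb G$ is $N$ or a lattice in $N$.*

Substituting into Theorem 2 gives the next result.

**Corollary 6.** *For a stationary field with $p>3$, $\eta>0$ and (3), these sets satisfy $d_K(S_A/\sigma_A,Z)=O(|A|^{-1/2})$.*

Case (ii) includes the discrete and continuous Heisenberg groups. We make no claim that word-metric balls in these groups satisfy (R2). Theorem 1 does apply to them.

### 4.2. Absolutely regular sequences

For a stationary sequence $(Y_i)_{i\in\mathbb Z}$, let $\beta(n)$ be the total variation distance between the joint law of $(Y_i)_{i\le0}$ and $(Y_i)_{i\ge n}$ and the product of their laws.

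**Corollary 7.** *Suppose $\mathbb EY_0=0$, $\mathbb E|Y_0|^p<\infty$ for some $p>3$, $\beta(n)=O(n^{-24p/(p-3)})$, and $\eta>0$. Then*
$$\sup_x\big|P(Y_1+\cdots+Y_n\le x\eta\sqrt n)-P(Z\le x)\big|=O(n^{-1/2}).$$

## Appendix A. Proof overview and auxiliary results

### A.1. Proof overview

Lemma 8 bounds the error in Stein's identity by oscillations of a test function. That suffices for Theorem 1. Theorem 2 requires three further steps:

- Given everything outside a ball, the sum over the ball is unlikely to hit a prescribed small set (Lemmas 9 and 10).
- By (R2), each translate of $A$ contains a ball that a whole group of other translates avoids. Their sums therefore rarely pile up in one place (Lemma 11).
- By (R1), nearby translates share a large ball. Its sum shifts all their sums at once, so the few piles are unlikely to land in a given interval (Theorem 3).

The telescoping over shells in Lemma 8 follows [1, 11, 13]. Iterating Stein's identity to produce products of small local factors, as in Lemma 9, goes back to Tikhomirov [15]. The use of concentration bounds to handle indicator functions follows Chen and Shao [6]. The frequency decomposition in Lemma 10 is that of Littlewood and Paley. We know of no earlier version of Lemma 11 or Theorem 3.

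### A.2. Auxiliary results

We use Davydov's inequality [7, §1.2.2] in its dual form. If $V$ is a function of $(Y_{\phi_1},Y_{\phi_2})$ and $U\supset B_t(\phi_1)\cup B_t(\phi_2)$, then
$$\|\mathbb E[V|\mathcal O(U)]-\mathbb EV\|_a\le8\,\alpha(t)^{1/a-1/b}\|V\|_b\qquad(1\le a\le b\le\infty). \tag{4}$$

Let $g_h$ be the standard solution of Stein's equation $g_h'(w)-wg_h(w)=h(w)-\mathbb Eh(Z)$. By [5, Lemmas 2.3 and 2.4]:

- If $h$ is 1-Lipschitz, then $|g_h'|\le1$ and $|g_h''|\le2$.
- If $h=\mathbb I\{\cdot\le z\}$, then $wg_h(w)$ is continuous, increasing, and bounded by 1 in absolute value. We define $g_h'(z)$ by the equation.

With $g(s)=\sigma_Ag_h(s/\sigma_A)$, we have
$$|\mathbb Eh(S_A/\sigma_A)-\mathbb Eh(Z)|=\frac{\mathcal R(g)}{\sigma_A^2},\qquad \mathcal R(g):=\big|\mathbb E[S_Ag(S_A)]-\sigma_A^2\,\mathbb Eg'(S_A)\big|. \tag{5}$$

Fix radii $1=r_1<r_2<\cdots\to\infty$. Put $U_0=\emptyset$ and $\alpha_0=1$. For $j\ge1$, put $U_j=B_{r_j}$, $V_j=|U_j|$ and $\alpha_j=\alpha(r_j)$.

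**Lemma 8.** *For $j\ge0$ and $\phi\in U_{j+1}$ there are random variables $\zeta_{j\phi},N_{j\phi}\ge0$ with*
$$\|\zeta_{j\phi}\|_a\le16M^2\alpha_j^{1/a-2/p}\quad(1\le a\le p/2),\qquad \|N_{j\phi}\|_p\le2MV_{j+1},$$
*and the following property. Let $g$ be absolutely continuous with bounded derivative. Let $\omega$ be a Borel function with $|g'(x)-g'(y)|\le\omega(s,\ell)$ whenever $x,y\in[s-\ell,s+\ell]$. Then*
$$\mathcal R(g)\le\sum_{j\ge0}V_{j+1}\sup_{\phi\in U_{j+1}}\mathbb E\Big[\zeta_{j\phi}\int_A\omega(S_{Av^{-1}},N_{j\phi})\,dv\Big].$$

*Proof.* For $v\in A$, put $S^i=S_{A\setminus U_iv}$. Then $S^0=S_A$, and $S^i=0$ for large $i$. If $uv^{-1}\in U_{i+1}\setminus U_i$ and $s\in[0,1]$, put $W=S^{i+1}+s(S^i-S^{i+1})$. Telescoping gives
$$g(S_A)-g(0)=\int_A\int_0^1Y_u\,g'(W)\,ds\,du .$$
Since $\mathbb EY_v=0$, it follows that $\mathcal R(g)$ is the absolute value of
$$\int_A\int_A\int_0^1\big\{\mathbb E[Y_vY_ug'(W)]-\operatorname{cov}(uv^{-1})\,\mathbb Eg'(S_A)\big\}\,ds\,du\,dv .$$

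Fix $v,u,s$, and translate all indices by $v^{-1}$. Then $(v,u,A)$ becomes $(e,\phi,A')$, where $\phi=uv^{-1}\in U_{i+1}\setminus U_i$ and $A'=Av^{-1}$. For $j>i$, let $W_j=S_{A'\setminus(U_j\cup U_j\phi)}$, which vanishes for large $j$. The term in braces equals
$$\begin{aligned}&\mathbb E\big[Y_eY_\phi\,(g'(W)-g'(W_{i+1}))\big]+\operatorname{cov}(\phi)\,\mathbb E\big[g'(W_{i+1})-g'(S_{A'})\big]\\&\qquad+\sum_{j>i}\mathbb E\big[(Y_eY_\phi-\operatorname{cov}(\phi))\,(g'(W_j)-g'(W_{j+1}))\big].\end{aligned}$$

In the first term, all factors other than $Y_e$ are $\mathcal O(U_i)$-measurable. In the $j$th summand, $W_j$ and $W_{j+1}$ are $\mathcal O(U_j\cup U_j\phi)$-measurable. Define
$$\begin{aligned}\zeta_{i\phi}&=|Y_\phi\,\mathbb E[Y_e|\mathcal O(U_i)]|+|\operatorname{cov}(\phi)|,\\ \zeta_{j\phi}&=|\mathbb E[Y_eY_\phi|\mathcal O(U_j\cup U_j\phi)]-\operatorname{cov}(\phi)|\qquad(j>i),\\ N_{j\phi}&=\int_{U_{j+1}\cup U_{j+1}\phi}|Y_w|\,dw\qquad(j\ge i).\end{aligned}$$
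The norm bounds follow from (4), Hölder's inequality, and $\operatorname{cov}(\phi)=\mathbb E[Y_\phi\,\mathbb E[Y_e|\mathcal O(U_i)]]$.

Both $W$ and $W_{i+1}$ lie within $N_{i\phi}$ of $S_{A'}$. Both $W_j$ and $W_{j+1}$ lie within $N_{j\phi}$ of it. The term in braces is thus bounded in absolute value by
$$\sum_{j\ge i}\mathbb E[\zeta_{j\phi}\,\omega(S_{Av^{-1}},N_{j\phi})].$$
Integrate over $v\in A$ and then over $\phi$, noting that $j\ge i$ means $\phi\in U_{j+1}$. ∎

## Appendix B. Proof of the Wasserstein bound

*Proof of Theorem 1.* Let $r_{j+1}$ be the least integer with $|B_{r_{j+1}}|\ge2V_j$. Then $V_{j+1}\le2C_0V_j$. For 1-Lipschitz $h$, we may take
$$\omega(s,\ell)=\min\{2,4\ell/\sigma_A\}\le4(\ell/\sigma_A)^\delta .$$
Apply Hölder's inequality in Lemma 8, once with $a=1$ and once with $1/a=1-\delta/p$. This gives
$$\mathcal R(g)\le CM^2|A|\sum_{j\ge0}V_{j+1}\min\Big\{\alpha_j^{1-2/p},\ (MV_{j+1}/\sigma_A)^\delta\,\alpha_j^{1-(2+\delta)/p}\Big\}.$$

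The summands $j=0,1$ are at most $C(M/\sigma_A)^\delta$. For $j\ge2$, we have
$$V_{j+1}\le4C_0^2V_{j-1}\le4C_0^2|U_j\setminus U_{j-1}| .$$
On $U_j\setminus U_{j-1}$, we also have $|B_{|\phi|}|\ge V_{j-1}$ and $\alpha(|\phi|)\ge\alpha_j$. The $j$th summand is therefore at most $C$ times the integral in the theorem, restricted to $U_j\setminus U_{j-1}$. Now use (5).

The same comparison shows that $\operatorname{cov}$ is integrable if $\alpha(|\phi|)^{1-2/p}$ is. The last claim then follows from (2). ∎

## Appendix C. Proof of the Kolmogorov bound

Throughout this appendix, the hypotheses of Theorem 2 hold, and constants depend only on the quantities listed there. Put
$$k=\lfloor\gamma/4\rfloor,\qquad\theta=\frac k{k+4}.$$
Since $\gamma>24$, we have $k/4>\gamma/16-1/4>q$.

### C.1. Conditional anti-concentration

Let $\mathcal E_\lambda$ be the space of bounded continuous functions on $\mathbb R$ whose Fourier transform is supported in $\{\lambda/4\le|\cdot|\le\lambda\}$. It is closed under shifts, differentiation and bounded averages.

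Every $H\in\mathcal E_\lambda$ satisfies Bernstein's inequality $\|H'\|_\infty\le\lambda\|H\|_\infty$. It also has a primitive $Q\in\mathcal E_\lambda$ with $\|Q\|_\infty\le C\|H\|_\infty/\lambda$. To obtain $Q$, convolve $H$ with the kernel whose Fourier transform is $\chi_0(\xi/\lambda)/(i\xi)$. Here $\chi_0$ is even and smooth, has compact support away from 0, and equals 1 near $\{1/4\le|\xi|\le1\}$.

**Lemma 9.** *Let $B$ be a ball of radius $\rho\ge1$, let $m=\rho^D$, and let $A\supset B$ be any bounded Borel set. Suppose $m^{-1/2}\le\lambda\le1$. If $H_0$ is an $\mathcal O(B)$-measurable random function in $\mathcal E_\lambda$ with $\|H_0\|_\infty\le1$, then*
$$|\mathbb EH_0(S_A)|\le C\big((\lambda\sqrt m)^{-k}+\lambda^{k/3}\big).$$

*Proof.* By enlarging $C$, we may assume that $\lambda$ is below a small constant $\lambda_0$. Then $m\ge\lambda_0^{-2}$ is large. Write $S=S_A$.

*Step 1: Truncation.* Put
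$$R=\lambda^{-1/(3D)},\qquad \tau=\lambda^{-2/3},\qquad Y_u^{[\tau]}=Y_u\mathbb I\{|Y_u|\le\tau\}.$$
For a constant $\tau_0\le\tau$, let $\psi_v=Y_v^{[\tau_0]}-\mathbb EY_v^{[\tau_0]}$, and set
$$T_v=S_{B_R(v)},\qquad T_v^+=S_{B_{2R}(v)},\qquad T'_v=\int_{B_R(v)}Y_u^{[\tau]}du,\qquad \kappa=\mathbb E[\psi_vT_v'] .$$

Truncation at either level changes $Y_u$ by at most $C\tau_0^{1-p/3}$ in $L_3$. By (3) and (4),
$$|\mathbb E[\psi_eY_u^{[\tau]}]-\operatorname{cov}(u)|\le C\tau_0^{1-p/3}(1+|u|)^{-\gamma D/3},$$
and the right side is integrable in $u$. Choosing first $\tau_0$ large and then $\lambda_0$ small gives $\eta^2/2\le\kappa\le C$. With $\tau_0$ now fixed, $|\psi_v|\le C$. Also $|T_v'|\le C\tau R^D=C/\lambda$.

By volume growth, $B$ contains $k$ disjoint balls $B_{3\rho'}(z_1),\ldots,B_{3\rho'}(z_k)$, where $\rho'$ is a small constant multiple of $\rho$. Since $R\le\rho^{1/6}$, we may assume $2R\le\rho'$. Write $\operatorname{av}_i$ for the average over $v\in B_{\rho'}(z_i)$, and $\mathcal O_i=\mathcal O(B_{3\rho'}(z_i))$.

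*Step 2: Iteration.* Given $H=H_{i-1}$ with primitive $Q$, define $H_i\in\mathcal E_\lambda$ by
$$\kappa H_i(s)=\kappa H(s)+\operatorname{av}_i\big\{\psi_vQ(s-T_v)+(\psi_vT_v'-\kappa)H(s-T_v^+)\big\}. \tag{6}$$
This step only introduces variables indexed by $B_{2\rho'}(z_i)$. Hence $H_{i-1}$ is $\mathcal O_i$-measurable. Moreover, $\|H_i\|_\infty\le\Gamma\|H_{i-1}\|_\infty$ with $\Gamma=C/\lambda$.

The variable $Q(S-T_v)$ is $\mathcal O(B_R(v))$-measurable, and $H(S-T_v^+)$ is $\mathcal O(B_{2R}(v))$-measurable. Apply (4) to $\psi_v$, and to $\psi_vY_u^{[\tau]}$ for each $u\in B_R(v)$. This gives
$$|\mathbb EH_i(S)-\mathbb EH_{i-1}(S)|\le C\lambda^{-1}\Gamma^{i-1}\alpha(R).$$
Since $\alpha(R)\le K\lambda^{\gamma/3}$ and $\gamma\ge4k$, summing over $i\le k$ yields
$$|\mathbb EH_0(S)|\le\mathbb E\|H_k\|_\infty+C\lambda^{k/3}. \tag{7}$$

*Step 3: A finer bound on the norm.* Rearranging (6) gives
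$$\begin{aligned}\kappa H_i(s)=\operatorname{av}_i\big\{&\psi_vQ(s)+\psi_v[Q(s-T_v)-Q(s)+T_vH(s)]\\&+\psi_v(T_v'-T_v)H(s)+(\psi_vT_v'-\kappa)[H(s-T_v^+)-H(s)]\big\}.\end{aligned}$$
Let $J_v=\int_{B_{2R}(v)}Y_u^2\,du$. By Cauchy–Schwarz, the squares of $T_v$, $T_v'$ and $T_v^+$ are at most $CR^DJ_v$. In addition, $|T_v-T_v'|\le J_v/\tau=\lambda R^DJ_v$.

Put $\bar\psi_i=\operatorname{av}_i\psi_v$, and note that $|\bar\psi_i|\le m^{-1/2}(1+m\bar\psi_i^2)$. Taylor's formula and Bernstein's inequality give $\|H_i\|_\infty\le\xi_i\|H_{i-1}\|_\infty$, where
$$\xi_i=C\Big(\frac{1+m\bar\psi_i^2}{\lambda\sqrt m}+\lambda+\lambda R^D\operatorname{av}_iJ_v\Big).$$
By (3) and (4), the covariances of $(\psi_v)$ are integrable, so $\mathbb E\bar\psi_i^2\le C/m$. Therefore
$$\mathbb E\xi_i\le\epsilon:=C\big((\lambda\sqrt m)^{-1}+\lambda^{1/3}\big)\le C .$$

*Step 4: Decoupling.* Up to a constant term, $\xi_i$ is a linear combination of the variables $\psi_v\psi_{v'}$ and $Y_u^2$, with all indices in $B_{2\rho'}(z_i)$. Using (4), $\lambda^{-1}\le\sqrt m$ and $1-2/p\ge1/3$, we obtain
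$$\|\mathbb E[\xi_i|\mathcal O_i]-\mathbb E\xi_i\|_1\le C\big(m\,\alpha(\rho')+\alpha(\rho')^{1/3}\big)\le Cm^{-\gamma/3}\le C\lambda^{2\gamma/3}.$$

Let $\Pi_i=\prod_{l\le i}\min\{\Gamma,\xi_l\}$, so that $\|H_k\|_\infty\le\Pi_k$. The product $\Pi_{i-1}$ is $\mathcal O_i$-measurable and at most $\Gamma^{i-1}$. Hence, for $i\le k$,
$$\mathbb E\Pi_i\le\mathbb E[\xi_i\Pi_{i-1}]\le\epsilon\,\mathbb E\Pi_{i-1}+C\lambda^{2\gamma/3-k}.$$
It follows that $\mathbb E\Pi_k\le\epsilon^k+C\lambda^{k/3}$. Substitute this into (7). ∎

**Lemma 10.** *Let $B$, $m$ and $A$ be as in Lemma 9. If $\mathcal J\subset\mathbb Z$ is an $\mathcal O(B)$-measurable random set, then*
$$P(\lfloor S_A\rfloor\in\mathcal J)\le C\Big(\frac{\mathbb E\,\#\mathcal J}{\sqrt m}\Big)^\theta .$$

*Proof.* Put $x=\mathbb E\,\#\mathcal J/\sqrt m$. We may assume $0<x\le1$. Set $h=x^{-1/(k+4)}$ and $L=h^3$. Let $E=\bigcup_{j\in\mathcal J}[j,j+1)$, and let $E^L$ be its $L$-neighbourhood.

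The Fejér kernel
$$w(s)=\frac1{4\pi}\Big(\frac{\sin(s/4)}{s/4}\Big)^2$$
is a probability density whose Fourier transform is supported in $[-\frac12,\frac12]$. Let $F$ be the convolution of $\mathbb I_{E^L}$ with $L^{-1}w(\cdot/L)$. Then
$$0\le F\le1,\qquad\mathbb I_E\le CF,\qquad\int F\le3L\,\#\mathcal J .$$

Choose an even Schwartz function $\chi$ whose Fourier transform equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\lambda_j=2^{-j}/L$ and $\chi_j(s)=\lambda_j\chi(\lambda_js)$. Let $j_*\ge0$ be the first index with $\lambda_{j_*}\le h/\sqrt m$. Since $F=F*\chi_0$,
$$F=F*\chi_{j_*}+\sum_{j<j_*}F*(\chi_j-\chi_{j+1}).$$

The first term is bounded by $CLh\,\#\mathcal J/\sqrt m$. The $j$th summand is $\mathcal O(B)$-measurable, lies in $\mathcal E_{\lambda_j}$, and is bounded by a constant. Apply Lemma 9 to each summand and sum the two geometric series. This gives
$$P(S_A\in E)\le C\,(Lhx+h^{-k}+L^{-k/3})=3Cx^\theta. \qquad ∎$$

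### C.2. The occupation measure

Let $A$ be $(r,c)$-regular, and put $\rho_*=cr/2$. If $\rho_*<2$, then $\Lambda(I)\le|A|\le C\sqrt{|A|}$, and Theorem 3 holds. We therefore assume $\rho_*\ge2$.

Call $I_i=[i,i+1)$ a *cell*, and write $I(s)$ for the cell containing $s$. Define
$$\mu_{z,\rho}(I)=|\{u\in B_\rho(z):S_{Au}\in I\}|,\qquad n_{z,\rho}(y)=\#\{i:\mu_{z,\rho}(I_i)>y\rho^{D/2}\}.$$
By invariance, the joint law of $(S_{Az},\mu_{z,\rho})$ does not depend on $z$.

Let $a_0=0$ and $a_{l+1}=\theta(1+a_l)$. This sequence increases to $\theta/(1-\theta)=k/4$.

**Lemma 11.** *For each $l\ge0$ there is a constant $C_l$ such that*
$$\mathbb E\,n_{z,\rho}(y)\le C_l\,\rho^{D/2}\,y^{-1-a_l}\qquad\text{for all }y>0\text{ and }1\le\rho\le\rho_* .$$

*Proof.* The measure $\mu_{z,\rho}$ has total mass at most $C\rho^D$, which proves the case $l=0$. Assume the bound holds for $l$. In proving it for $l+1$, we may take $y\ge2|B_{2/c}|$, since smaller values are covered by the case $l=0$.

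Each cell counted by $n_{e,\rho}(y)$ has mass greater than $y\rho^{D/2}$. Also $B_\rho\subset B_{2\rho}(u)$ for $u\in B_\rho$. Consequently,
$$\begin{aligned}y\rho^{D/2}\,\mathbb E\,n_{e,\rho}(y)&\le\int_{B_\rho}P\big(\mu_{u,2\rho}(I(S_{Au}))>y\rho^{D/2}\big)\,du\\&\le C\rho^D\,P\big(\mu_{e,2\rho}(I(S_A))>y\rho^{D/2}\big).\end{aligned}$$
It suffices to bound the last probability by $Cy^{-a_{l+1}}$.

For $j\ge1$ with $2^j<2c\rho$, put $\rho_j=2^j$, so that $\rho_j\le\rho$. Cover the annulus $\{z\in B_{2\rho}:\rho_j/c<|z|\le2\rho_j/c\}$ by balls $B_{\rho_j}(z)$ with centres in a subset $\mathcal Z_j$ of that annulus. We can take $\#\mathcal Z_j\le C$. For every cell $I$,
$$\mu_{e,2\rho}(I)\le|B_{2/c}|+\sum_j\sum_{z\in\mathcal Z_j}\mu_{z,\rho_j}(I).$$

Set $y_j=\epsilon y(\rho/\rho_j)^{D/4}$. If the constant $\epsilon$ is small enough, then
$$\sum_j\#\mathcal Z_j\;y_j\rho_j^{D/2}\le C\epsilon y\rho^{D/4}\sum_j\rho_j^{D/4}\le\tfrac12y\rho^{D/2}.$$
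Thus $\mu_{e,2\rho}(I(S_A))>y\rho^{D/2}$ implies
$$\mu_{z,\rho_j}(I(S_A))>y_j\rho_j^{D/2}\qquad\text{for some }j\text{ and some }z\in\mathcal Z_j. \tag{8}$$

Fix such a pair $(j,z)$. Since $1/c\le|z|\le cr$ and $\rho_j\le c|z|$, condition (R2) provides a ball $B\subset A$ of radius $\rho_j$ that is disjoint from $Au$ for all $u\in B_{\rho_j}(z)$. The measure $\mu_{z,\rho_j}$ is therefore $\mathcal O(B)$-measurable.

Apply Lemma 10 to the set of cells counted by $n_{z,\rho_j}(y_j)$. By the induction hypothesis, the event in (8) for this pair has probability at most
$$C\big(\rho_j^{-D/2}\,\mathbb E\,n_{z,\rho_j}(y_j)\big)^\theta\le Cy_j^{-a_{l+1}}.$$
Summing over $j$ and $z$ gives a geometric series bounded by $Cy^{-a_{l+1}}$. ∎

*Proof of Theorem 3.* Write $B=B_{\rho_*}$, $\mu=\mu_{e,\rho_*}$ and $m=\rho_*^D$. By (R1), $B\subset Au$ for all $u\in B$. Hence $\mu(I)=\mu'(I-S_B)$, where
$$\mu'(I)=|\{u\in B:S_{Au\setminus B}\in I\}|$$
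is $\mathcal O(B)$-measurable.

Fix a cell $I_i$ and $y>0$. Let $\mathcal H=\{i':\mu'(I_{i'})>y\sqrt m/2\}$. A shifted cell meets at most two cells. Two consequences follow.

First, $\#\mathcal H\le2n_{e,\rho_*}(y/4)$. Second, $\mu(I_i)>y\sqrt m$ implies
$$\lfloor S_B\rfloor\in\mathcal J:=\{i-i'-1,\ i-i':i'\in\mathcal H\}.$$

The set $\mathcal J$ is $\mathcal O(B)$-measurable. Lemmas 10 and 11 therefore give
$$P(\mu(I_i)>y\sqrt m)\le C\big(m^{-1/2}\,\mathbb E\,n_{e,\rho_*}(y/4)\big)^\theta\le Cy^{-a_{l+1}}.$$
Choose $l$ with $a_{l+1}>q$, which is possible since $q<k/4$. Integrating the tail gives $\|\mu(I_i)\|_q\le C\sqrt m\le C\sqrt{|A|}$.

By unimodularity, $\Lambda(I)=|\{u\in A^{-1}:S_{Au}\in I\}|$. The set $A^{-1}\subset B_r$ is covered by a bounded number of balls $B_{\rho_*}(z)$, and each $\mu_{z,\rho_*}$ has the law of $\mu$. Finally, a unit interval is covered by two cells. ∎

### C.3. Proof of Theorem 2

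Let $h=\mathbb I\{\cdot\le z\}$, and define $g$ as in (5). By Stein's equation, $g'$ is a continuous increasing function of total variation at most 2, plus a step of height 1. So there is a measure $\nu$ on $\mathbb R$, of mass at most 3, for which we may take $\omega(s,\ell)=\nu([s-\ell,s+\ell])$.

Put $\epsilon=1/\gamma$. For every $\ell\ge0$, Fubini's theorem gives
$$\int_A\omega(S_{Av^{-1}},\ell)\,dv=\int\Lambda([x-\ell,x+\ell])\,\nu(dx)\le(2+\ell)^{1+\epsilon}\,\Xi,$$
where
$$\Xi=\int\sum_{i\in\mathbb Z}\frac{\Lambda([x+i,x+i+1))}{(1+|i|)^{1+\epsilon}}\,\nu(dx).$$
By Theorem 3 and Minkowski's inequality, $\|\Xi\|_q\le C\sqrt{|A|}$, uniformly in $z$.

Define $a$ by $1/a+(1+\epsilon)/p+1/q=1$. Then
$$\frac1a-\frac2p=\frac{24-20-1/p}{\gamma}>\frac3\gamma .$$
Use Lemma 8 with $r_j=2^{j-1}$, so that $V_j\asymp2^{jD}$ and $\alpha_j\le CV_{j+1}^{-\gamma}$. Hölder's inequality gives
$$\mathcal R(g)\le\sum_jV_{j+1}\sup_\phi\|\zeta_{j\phi}\|_a\,\|2+N_{j\phi}\|_p^{1+\epsilon}\,\|\Xi\|_q\le C\sqrt{|A|}\sum_jV_{j+1}^{2+\epsilon-3}\le C\sqrt{|A|}.$$
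The bound follows from (5), and the statement on Følner sequences from (2). ∎

## Appendix D. Other proofs

### D.1. The counterexample

*Proof of Theorem 4.* Let $\varphi_v$ be the $N(0,v)$ density. Fix an odd integer $m\ge\max\{3,2\gamma\}$. Put $L=n^{1/(2m+2)}$ and
$$h(s)=c_m\,\varphi_1^{(m)}(s/L)=c_m\sqrt n\,\varphi_{L^2}^{(m)}(s),$$
where $c_m>0$ is chosen so that $|h|\le1$.

Since $h$ is odd, $1+h(x_1+\cdots+x_n)$ is a probability density with respect to the standard Gaussian law on $\mathbb R^n$. The law it defines is exchangeable. Place independent copies of it on the blocks $\{in,\ldots,in+n-1\}$, and centre the variables. The blocks are the cosets of $A$, so the resulting field is $\mathbb G_2$-invariant.

*Moments.* Let $S$ be the uncentred sum over $A$. Even functions keep their Gaussian expectations. Hence $M$ is bounded and $\mathbb ES^2=n$. Gaussian integration by parts gives
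$$\mathbb ES=c_mn^{3/2}\varphi_{L^2+n}^{(m+1)}(0)=O(1/n).$$
Thus $\eta^2=\sigma_A^2/n\to1$.

*Distance.* By dominated convergence,
$$P(S\le0)-\tfrac12=\int_{-\infty}^0h\,\varphi_n\ \sim\ c_m\,\varphi_1^{(m-1)}(0)\,\frac L{\sqrt{2\pi n}} .$$
The constant is nonzero because $m-1$ is even. Centring changes the comparison with the normal law by $O(n^{-3/2})$. The lower bound therefore holds for any $\varepsilon<1/(2m+2)$.

*Mixing.* Integrate out $g\ge1$ coordinates of a block. The remaining ones have density $1+h*\varphi_g$, evaluated at their sum, and
$$h*\varphi_g=c_m\sqrt n\,\varphi^{(m)}_{L^2+g}.$$
If $g\le n/2$, their total variation distance to the Gaussian law is at most $\|h*\varphi_g\|_1\|\varphi_{n-g}\|_\infty\le Cg^{-m/2}$. If $g>n/2$, it is at most $\|h*\varphi_g\|_\infty\le Cg^{-m/2}$.

In the definition of $\alpha(t)$, at most two blocks meet both the pair and the distant set. Each such block contains at least $\lfloor t\rfloor-1$ sites that belong to neither. Replacing the law on these blocks by the Gaussian one makes the pair independent of the distant set. Hence $\alpha(t)\le Ct^{-m/2}$.

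The same count of omitted sites holds for the blocks $\{in,\ldots,in+n-1\}$, $i\in\mathbb Z$, under the usual metric of $\mathbb Z$. This proves the last claim. ∎

### D.2. Applications

*Proof of Proposition 5.* In both cases, (R1) holds for a suitable $r\asymp R$ and small $c$. Taking $c$ small also ensures that the elements $z$ in (R2) are large, but small compared with $R$.

(i) Given $z$, let $a\in\Omega$ maximize the linear form $\langle\cdot,-z/|z|\rangle$. Call the maximum $b$, so that $b\le R$. Put $s=|z|/(8R)$. By convexity, $\Omega$ contains the Euclidean ball with centre $(1-s)a$ and radius $sc_0R=c_0|z|/8$.

On this ball, the form is at least $b-|z|/4$. On $\Omega+u$, for $|u-z|\le|z|/2$, it is at most $b-|z|/2$. This proves (R2) on $\mathbb R^D$. On $\mathbb Z^D$, move the centre to a nearest lattice point and halve the radius. The Følner property is standard for convex sets whose inradius diverges.

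(ii) We use the Baker–Campbell–Hausdorff formula. The $i$th coordinate of a product is the sum of the $i$th coordinates of its factors, plus a polynomial. Each monomial of that polynomial has weighted degree at most $w_i$ and involves at least two factors.

Given $z$, put $\rho=\|z\|\le R$, and choose $i$ with $|z_i|=\rho^{w_i}$. Let $a\in N$ have the single nonzero coordinate
$$a_i=-\operatorname{sgn}(z_i)\big(R^{w_i}-\rho^{w_i}/2\big).$$
Let $\|b\|,\|b'\|\le\epsilon\rho$, for a small constant $\epsilon$. Then $(ba)_i=a_i+b_i$, and $|(ba)_j|\le C\epsilon R^{w_j}$ for $j\ne i$. Hence $\|ba\|\le R$.

On the other hand, $a_i$ cannot occur in a nonlinear monomial of degree at most $w_i$. It follows that
$$(b\,a\,z^{-1}b'^{-1})_i=a_i-z_i+O(\epsilon\rho^{w_i}).$$
This exceeds $R^{w_i}$ in absolute value, since $|a_i-z_i|=R^{w_i}+\rho^{w_i}/2$. Thus $ba\notin A\,b'z$.

By cocompactness, $b_0a\in\mathbb G$ for some $b_0$ with $\|b_0\|\le C$. For small $c$, every point of $B_{c|z|}(b_0a)$ has the form $ba$ above, and every point of $B_{c|z|}(z)$ has the form $b'z$. This proves (R2).

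Finally, left multiplication by a fixed element maps the box of size $R$ into the box of size $R+C$. In $N$, the volume of the box is proportional to $R^{\sum_iw_i}$. Comparison with a bounded fundamental domain gives the same asymptotics for a lattice. Hence the boxes are Følner. ∎

*Proof of Corollary 7.* In the definition of $\alpha(t)$, the pair and the distant set together split into at most five consecutive groups of indices. These are separated by gaps greater than $t$, and each lies either in the pair or in the distant set.

The joint law of the groups is within $4\beta(\lceil t\rceil)$ of the product of their laws. Under that product, the pair and the distant set are independent. Hence $\alpha(t)\le12\beta(\lceil t\rceil)$, and (3) holds with $D=1$.

By Proposition 5, a translate of $A=\{1,\ldots,n\}$ is regular. Also
$$\partial(A)\le n^{-1}\sum_j|j|\,|\operatorname{cov}(j)|=O(1/n).$$
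Theorem 2 and (2) complete the proof. ∎
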